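# Multi-Player Bidding Mechanisms in Graph Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bidding game, an auction in each turn decides who moves a token on a graph. With two players, a mean-payoff bidding game on a strongly-connected graph has the value of a random-turn game, in which a biased coin replaces the auction. With more players and real-valued bids, only bounded-horizon objectives have been solved. We solve strongly-connected mean-payoff games with any number of players. A mechanism is a matrix that specifies which fraction of each player's payment goes to each other player. We require only that no proper subset of the players keeps all of its payments to itself.

We show that every coalition has a value, and that it is again a random-turn value. The bias is a max-min of PageRank-type shares. It does not depend on the graph and is computable in polynomial time. The same quantity determines the value under all-pay bidding. We characterize the mechanisms that behave like a single $n$-sided die, and show that equal-split Richman bidding is the only one in which budgets are irrelevant. On arbitrary graphs, we prove that for almost all budgets Borel games are determined and have pure $\epsilon$-Nash equilibria. When money leaks to the bank, we approximate the mean-payoff thresholds to any precision.

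## 1 Introduction

A graph game is played by moving a token along the edges of a directed graph, and the resulting infinite path determines the outcome. Such games underlie reactive synthesis and the verification of multi-agent systems. In *bidding games* [12], the right to move is auctioned. Each player holds a budget, all players bid in every turn, and the highest bidder moves and pays. With two players, the payment goes to the opponent in *Richman* bidding and to the bank in *poorman* bidding. In *taxman* bidding, the opponent receives a fraction $\tau$ and the bank receives the rest.

The main structural result of the area concerns mean-payoff games on strongly-connected graphs. Their value is that of a *random-turn game*, in which the mover is chosen by a coin. The coin is fair under Richman bidding [2], and its bias is the budget ratio $r$ under poorman bidding [3]. Avni, Henzinger and Žikelić [4] showed that under taxman bidding the bias is
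$$F(\tau,r)=\frac{r+\tau(1-r)}{1+\tau},$$
and proposed multi-player games as a next step. Analogous results hold for all-pay bidding [5].

Applications such as advertising and auction-based scheduling [6] naturally have many bidders. The obstacle is that one ratio no longer describes the budgets, and winning regions need not be convex [7, 9]. Two recent papers address multi-player games. Avni and Murra [7] treat *discrete* bids. They prove determinacy, existence of equilibria in qualitative games, and existence of mean-payoff values. Brice et al. [9] treat real-valued bids with *bounded-horizon* reach-avoid objectives. For a class of mechanisms called winner-linear, they prove determinacy and existence of equilibria for almost all budgets. To our knowledge, no infinite-duration game with real-valued bids and more than two players has been solved.

Our main result extends the probabilistic connection to $n$ players. Let $P_{jk}$ be the fraction of Player $j$'s payment that goes to Player $k$. Suppose that the players in a set $U$ spend everything that they own or receive, while the others spend nothing. The amounts spent solve a linear system of the kind that defines personalized PageRank [17]. Let $\mathrm{sh}_S(U)$ be the share of a coalition $S$ in this spending, and let $T$ be the remaining players. We prove (Theorem 5) that on every strongly-connected graph, the value of $S$ is the random-turn value with bias
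$$F_S=\max_{\emptyset\ne A\subseteq S}\ \min_{\emptyset\ne D\subseteq T}\ \mathrm{sh}_S(A\cup D).$$
With two players there is nothing to optimize, and this is $F(\tau,r)$. With more players, a coalition may do better by leaving some members idle, because their payments would finance its opponents.

**Example.** Three players sit on a cycle, and each pays his winning bids to the next one. No money is lost, as in Richman bidding. Nevertheless the budgets matter:
$$F_{\{1\}}=\min\Big\{\frac13,\ \frac{B_1}{2B_1+B_2}\Big\}.$$
The second term arises when Player 3, who would pay Player 1, stays idle. For budgets $(1,2,1)$, the three individual biases are $\frac14,\frac13,\frac13$. They sum to less than $1$, so no three-sided die represents the game.

We determine exactly when one die suffices and when budgets are irrelevant (Theorem 7). We also solve all-pay bidding (Theorem 8) and characterize the equilibrium outcomes of strongly-connected games (Theorem 10). On arbitrary graphs, we prove almost-everywhere determinacy and existence of equilibria for all Borel objectives and all payment matrices (Theorems 2 and 11). Finally, we give an approximation algorithm (Theorem 12).

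The main idea is to assign an *exchange rate* to each player's money. The rates are the values of a stopping game in the sense of Dynkin [10], played with a single unit of money that moves according to $P$. They compress the $n$ budgets into one linear quantity, the *surplus*, and the coalition bids a small fraction of it. The potentials that weigh the vertices come from [3, 4], and bidding as a function of the current budget follows [5].

Longer proofs of the secondary results are in the appendices.

## 2 Preliminaries

Let $G=\langle V,E\rangle$ be a finite directed graph in which every vertex $v$ has a nonempty set $N(v)$ of out-neighbors. The players are $[n]=\{1,\dots,n\}$, with $n\ge2$. For $x\in\mathbb R^n$ and $U\subseteq[n]$, write $x(U)=\sum_{k\in U}x_k$ and $|x|=x([n])$. Budgets and amounts spent are row vectors.

**Bidding games.** A *payment matrix* is a nonnegative $n\times n$ matrix $P$ with zero diagonal and row sums at most $1$. Let $\mathbf e_k$ be the $k$-th unit vector, and put $\Delta_k=\mathbf e_kP-\mathbf e_k$.

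At a configuration $(v,B)$, each Player $k$ simultaneously chooses a bid in $[0,B_k]$ and a vertex in $N(v)$. One of the highest bidders wins. If Player $k$ wins with bid $b$ and vertex $u$, the *outcome* of the round is $(k,b,u)$, and the next configuration is $(u,B+b\Delta_k)$.

Poorman bidding is $P=0$. *Equal-split taxman* bidding has all off-diagonal entries equal to $\tau/(n-1)$. For $\tau=1$ we call it *equal-split Richman* bidding.

**Strategies and plays.** All actions are observed. Strategies are pure, except in Section 4.5. Throughout, $S$ is a nonempty proper subset of $[n]$, and $T=[n]\setminus S$. The members of a coalition choose their strategies jointly, but each bids from his own budget. A coalition *guarantees* a property if it has a strategy all of whose plays have the property, however ties are resolved.

Let $\chi_S$ be the vector with entries $1$ on $S$ and $-1$ on $T$. Write $B'\ge_SB$ if $B'_k\ge B_k$ on $S$ and $B'_k\le B_k$ on $T$. Write $B'>_SB$ if all these inequalities are strict.

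**Observation 1.** *If $B'\ge_SB$, then every set of paths that $S$ guarantees from $(v,B)$ is also guaranteed by $S$ from $(v,B')$.*

Indeed, $S$ can use the same actions. The difference between the two budget vectors stays constant, so its bids remain legal and $T$ gains no options.

**Objectives.** A qualitative objective is a Borel set $O$ of infinite paths. Coalition $S$ *wins* if it guarantees $O$, and $T$ wins if it guarantees the complement. The *threshold surface* at $v$ consists of the positive budget vectors that lie in the interior of neither side's winning region.

A mean-payoff game $\mathcal G$ has weights $w:V\to\mathbb Q$. The payoff of a path $v_0v_1\cdots$ is $\liminf_m\frac1m\sum_{t<m}w(v_t)$. The game has *value* $c$ for $S$ if, for every $\epsilon>0$, coalition $S$ guarantees a payoff of at least $c-\epsilon$ and $T$ guarantees a payoff of at most $c+\epsilon$.

**Random-turn games.** In the two-player stochastic game $\mathrm{RTB}^q(\mathcal G)$, the maximizer moves with probability $q$ in each turn, and otherwise the minimizer moves. We use the following standard fact [3], [4, Section 4.2].

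If $G$ is strongly connected and $q\in(0,1)$, then the mean-payoff value $g=\mathrm{MP}(\mathrm{RTB}^q(\mathcal G))$ does not depend on the initial vertex. Moreover, there is a *potential* $\mathrm{Pot}:V\to\mathbb R$ with
$$\mathrm{Pot}(v)+g=w(v)+q\,\mathrm{Pot}(v^+)+(1-q)\,\mathrm{Pot}(v^-),\tag{1}$$
where $v^+$ and $v^-$ are neighbors of $v$ of maximal and minimal potential. The *strength* of $v$ is $\mathrm{St}(v)=\mathrm{Pot}(v^+)-\mathrm{Pot}(v^-)\ge0$.

## 3 Qualitative Multi-Player Games

With three players, determinacy can fail at particular budgets even when ties follow a fixed priority [9, Proposition 3.2]. We show that such budgets are rare for every Borel objective.

**Theorem 2.** *For every payment matrix, Borel objective, coalition $S$ and vertex $v$, the threshold surface meets each line parallel to $\chi_S$ at most once. In particular, it has Lebesgue measure zero.*

As in discrete bidding [1, 7], we compare the game with a turn-based one. Each round of an *auxiliary game* $\Gamma$ has a rational *unit* $\delta>0$, a *reserve price* $\rho$ that is a positive multiple of $\delta$, and a *default* neighbor. These may depend on the past. An *offer* is a triple $(k,b,u)$, where $u$ is a neighbor and $b\ge\rho$ is a multiple of $\delta$ that Player $k$ can afford.

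In each round, $S$ first passes or makes an offer by one of its members. Then $T$ either accepts, or overrides with an offer by one of its members whose price is at least that of any offer just made. The last offer is executed as the outcome of the round. If there is no offer, the token moves to the default neighbor and nobody pays. The *error* of the round is $\delta$ if an offer is executed, and $\rho$ otherwise.

Call a strategy in the bidding game *tame* if it depends only on earlier outcomes and, in each round, exactly one member bids a positive amount, which is rational and smaller than his budget.

**Lemma 3.** *Let $\Gamma$ start at $(v,M)$, and suppose that the errors sum to at most $\kappa$ along every play. If $B>_SM+\kappa\chi_S$, then every strategy of $S$ in $\Gamma$ is simulated by a tame strategy from $(v,B)$. That is, each real play follows the path of a play of that strategy in $\Gamma$, and the cumulative changes of each budget in the two plays differ by at most $\kappa$. The same holds for $T$ if $B<_SM-\kappa\chi_S$.*

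*Proof.* The simulating side maintains a play of $\Gamma$. In each round, the real and simulated changes of each budget will differ by at most the error of the round.

Consequently, every opponent has less real money than simulated money. His winning bid, rounded down to a multiple of $\delta$, is therefore affordable in $\Gamma$. Also, each simulating player's real budget exceeds his simulated budget by more than $\kappa$ minus the errors so far. This makes every bid below smaller than the bidder's budget. Members who are not mentioned bid $0$.

Suppose that $S$ simulates. If its strategy offers $(i,b,u)$, then Player $i$ bids $b$ for $u$. If it passes, some member bids $\rho$ for the default neighbor. If this bid wins, record that $T$ accepts. Otherwise, record the rounded winning bid as an override.

Suppose that $T$ simulates, and that its strategy overrides some move of $S$. Among these moves take one with the largest price $b$, counting a pass as price $0$. Let $(j,b',u')$ be the response. Player $j$ bids $b'+\delta$ for $u'$. If he wins, record this exchange. If a member of $S$ wins, his rounded bid is at least $b'+\delta$, which exceeds both $b$ and $\rho$. It is thus an offer that $T$ accepts, and we record it.

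Finally, if the strategy of $T$ overrides nothing, a member of $T$ bids $\rho$ for the default neighbor. Record an accepted pass if he wins. Otherwise, record the rounded winning bid as an accepted offer. ∎

*Proof of Theorem 2.* Let $C<_SC'$ be positive vectors with midpoint $M$. Take a rational $\kappa$ with $0<\kappa<\frac12\min_k|C_k-C'_k|$. Define $\Gamma$ from $(v,M)$ by $\delta=\rho=\kappa2^{-t}$ in round $t\ge1$, with arbitrary defaults. Turn-based games with finitely many moves per turn and Borel objectives are determined [14]. By Lemma 3,
$$S\text{ wins from }(v,C')\text{ or }T\text{ wins from }(v,C),\text{ in either case by a tame strategy.}\tag{2}$$

Given positive $B<_SB'$, choose $B<_SC<_SC'<_SB'$. By (2) and Observation 1, either $B'$ is interior to the region of $S$ or $B$ is interior to the region of $T$. So $B$ and $B'$ are not both on the surface. The surface is relatively closed, and Fubini's theorem shows that it is null. ∎

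Statement (2) also shows that a side wins by a tame strategy from every interior point of its region.

## 4 Mean-Payoff Multi-Player Games

### 4.1 Strongly-connected games

A nonempty set $U\subseteq[n]$ is *closed* if $\sum_{k\in U}P_{jk}=1$ for all $j\in U$. The members of a closed set pay only each other, so as a group they bid for free.

We call $P$ *regular* if no proper subset of $[n]$ is closed. A regular $P$ is *conserving* if $[n]$ is closed. In that case it is an irreducible stochastic matrix. Otherwise it is *leaking*. Every two-player taxman mechanism is regular, and so is every equal-split mechanism.

Let $P$ be regular and $U\neq\emptyset$. Unless $U=[n]$ and $P$ is conserving, the submatrix $P_U$ has spectral radius below $1$. Hence $(I-P_U)^{-1}=\sum_tP_U^t\ge0$.

**Definition 4.** Let $B>0$. The *spending vector* of $U$ is $x^U=B_U(I-P_U)^{-1}$, extended by zeros outside $U$. Equivalently,
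$$x^U_k=B_k+\sum_{j\in U}x^U_jP_{jk}\qquad(k\in U).$$
In the exceptional case that $U=[n]$ and $P$ is conserving, $x^U$ is the stationary distribution of $P$. The *share* and the *bias* of $S$ are
$$\mathrm{sh}_S(U)=\frac{x^U(S)}{|x^U|},\qquad F_S(B)=\max_{\emptyset\ne A\subseteq S}\ \min_{\emptyset\ne D\subseteq T}\mathrm{sh}_S(A\cup D).$$

Since $x^U$ is positive on $U$, we have $0<F_S<1$.

**Theorem 5.** *Let $P$ be regular, let $\mathcal G$ be a strongly-connected mean-payoff game, and let $B>0$. From every initial vertex, every coalition $S$ has a value, and this value is*
$$\mathrm{MP}\big(\mathrm{RTB}^{F_S(B)}(\mathcal G)\big).$$
*Moreover, the maximum and minimum that define $F_S$ commute.*

For two-player taxman bidding with $\tau<1$, the vector $x^{\{1,2\}}$ is proportional to $(B_1+\tau B_2,\,B_2+\tau B_1)$. For $\tau=1$ it is uniform. In both cases $F_{\{1\}}=F(\tau,r)$, so Theorem 5 contains the value theorems of [2, 3, 4].

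The theorem rests on the following lemma, which does not involve the graph.

**Lemma 6.** *Let $P$ be regular and $B>0$. Then $F_S+F_T=1$. Moreover, for every $p\in(0,F_S)$ there is $y\in\mathbb R^n$ such that:*

1. *$B\cdot y>0$, and $y_j\le0$ for all $j\in T$;*
2. *$\Delta_i\cdot y=-(1-p)$ whenever $y_i>0$;*
3. *$\Delta_j\cdot y\ge p$ for all $j\in T$.*

We think of $y_k$ as the worth to $S$ of one unit of money in Player $k$'s hands.

### 4.2 Choosing the bids

*Proof that Lemma 6 implies Theorem 5.* The identity $F_S+F_T=1$ says exactly that the maximum and minimum commute.

Put $q=F_S$, and let $(\mathrm{Pot},g)$ satisfy (1). It suffices to show that $S$ guarantees $g-\epsilon$. Indeed, $(-\mathrm{Pot},-g)$ satisfies (1) for the weights $-w$ and the bias $1-q=F_T$. The same argument then lets $T$ keep even the $\limsup$ of the averages of $w$ at most $g+\epsilon$.

Fix $p\in(0,q)$ and take $y$ from Lemma 6. Let $K=\max_ky_k>0$ and $s=\max\{1,\max_v\mathrm{St}(v)\}$. Fix
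$$0<\eta\le\min\Big\{\frac1{2s},\frac1{nKs}\Big\}.$$
Let $(v_t,B^t)$ be the configuration in round $t$, and define the *surplus* $\Phi_t=B^t\cdot y$. Then $\Phi_0>0$. Since money is never created, $\Phi_t\le K|B|$.

*The strategy.* When $\Phi_t>0$, some Player $i$ has $y_iB^t_i\ge\Phi_t/n$. This player belongs to $S$, has $y_i>0$, and owns at least $\Phi_t/(nK)$. He bids
$$b_t=\eta\,\mathrm{St}(v_t)\,\Phi_t,$$
which he can afford. The other members bid $0$, and all members choose $v_t^+$.

*The surplus.* Let $\omega_t=1$ if a member of $S$ wins round $t$, and $\omega_t=0$ otherwise. Put $z_t=\mathrm{St}(v_t)(\omega_t-p)$.

If $S$ wins, the surplus falls by $(1-p)b_t$. If $T$ wins, it pays at least $b_t$, so the surplus rises by at least $pb_t$. In both cases
$$\Phi_{t+1}\ge(1-\eta z_t)\Phi_t.\tag{3}$$
As $|\eta z_t|\le\frac12$, the surplus stays positive. Using $\log(1-a)\ge-a-a^2$ for $|a|\le\frac12$, we obtain
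$$\log\frac{K|B|}{\Phi_0}\ \ge\ \log\frac{\Phi_m}{\Phi_0}\ \ge\ -\eta\sum_{t<m}z_t-\eta^2s^2m.$$
Hence
$$\liminf_m\frac1m\sum_{t<m}z_t\ge-\eta s^2.\tag{4}$$

*The payoff.* If $S$ wins, then $v_{t+1}=v_t^+$. In any case, $\mathrm{Pot}(v_{t+1})\ge\mathrm{Pot}(v_t^-)$. So (1) gives
$$w(v_t)+\mathrm{Pot}(v_{t+1})-\mathrm{Pot}(v_t)\ge g+\mathrm{St}(v_t)(\omega_t-q).\tag{5}$$
The right side is at least $g+z_t-(q-p)s$. Summing over $t$ and using (4), the payoff is at least $g-\eta s^2-(q-p)s$. Choose $p$ close to $q$, and then choose $\eta$ small. ∎

### 4.3 The worth of money

Fix $p\in(0,1)$. Put $\gamma_i=1-p$ for $i\in S$ and $\gamma_j=-p$ for $j\in T$.

Consider one unit of money. Its holder $k$ may keep it forever or spend it. Spending it scores $\gamma_k$ for $S$ and passes it on according to row $k$ of $P$. The optimality equations of this stopping game are
$$y_i=\max\{0,\gamma_i+(Py)_i\}\quad(i\in S),\qquad y_j=\min\{0,\gamma_j+(Py)_j\}\quad(j\in T).\tag{6}$$
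They are symmetric under exchanging $(S,p,y)$ with $(T,1-p,-y)$.

*Proof of Lemma 6.* **Step 1: equations (6) have a solution.** We use a monotone iteration of the kind known for obstacle problems [8]. For $D\subseteq T$, let $Y_D$ be the polyhedron defined by
$$y_k\ge\gamma_k+(Py)_k\ \ (k\in S\cup D),\qquad y_i\ge0\ \ (i\in S),\qquad y_j=0\ \ (j\in T\setminus D).$$
It is bounded below, because $y_D\ge(I-P_D)^{-1}\gamma_D$. It is closed under coordinatewise minimum, because $P\ge0$.

If $Y_D$ is nonempty, it therefore has a least element $y^D$, which minimizes $\sum_ky_k$. This element satisfies (6) on $S$, and satisfies $y_j=\gamma_j+(Py)_j$ on $D$. Otherwise the offending coordinate could be lowered.

The set $Y_\emptyset$ contains the vector with $y_S=(I-P_S)^{-1}\gamma_S$ and $y_T=0$. Start with $D=\emptyset$. While some $j\in T\setminus D$ has $\gamma_j+(Py^D)_j<0$, add $j$ to $D$. The old least element belongs to the new polyhedron, so $y^D$ only decreases. In particular, it stays nonpositive on $T$. After at most $n$ additions the process stops, and then $y^D$ solves (6).

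**Step 2: if $y$ solves (6) and $B\cdot y\ge0$, then $F_S\ge p$.** Let $A=\{i\in S:y_i>0\}$. If $A$ were empty, we would have $y\le0$. Then $y_j\le-p$ on $T$, and so $B\cdot y<0$. Hence $A\ne\emptyset$.

Take any nonempty $D\subseteq T$, and put $U=A\cup D$ and $x=x^U$. By (6), $y_k-(Py)_k\le\gamma_k$ for every $k\in U$. Therefore
$$x(S)-p|x|=x\cdot\gamma\ge x(I-P)y.$$
In the exceptional case, the right side is $0$. Otherwise, let $C=B-x(I-P)$ be the budgets that remain after the spending. The vector $C$ vanishes on $U$. Outside $U$ it is nonnegative, while $y$ is nonpositive. Thus
$$x(I-P)y=B\cdot y-C\cdot y\ge0.$$
In both cases $\mathrm{sh}_S(A\cup D)\ge p$, which proves the step. By symmetry, $B\cdot y\le0$ implies $F_T\ge1-p$.

**Step 3: conclusion.** A max-min is at most the corresponding min-max, so $F_S\le1-F_T$. By Steps 1 and 2, no $p$ lies strictly between these two numbers. Hence $F_S+F_T=1$.

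If $p<F_S$, then $F_T<1-p$, so Step 2 forces $B\cdot y>0$. The remaining properties follow directly from (6), since $\Delta_k\cdot y=(Py)_k-y_k$. ∎

### 4.4 When one die suffices

Call a regular mechanism *additive* if $F_S=\sum_{i\in S}F_{\{i\}}$ for all $S$ and all $B>0$. In that case, a single $n$-sided die gives the values of all coalitions on all strongly-connected graphs. The following classification is proved in Appendix A.

**Theorem 7.** *Let $P$ be regular.*

1. *$P$ is additive if and only if there are $\theta_1,\dots,\theta_n$ with $P_{jk}=\theta_k$ for all $j\ne k$. In that case $F_S=\mathrm{sh}_S([n])$.*
2. *All biases are independent of the budgets if and only if $P$ is equal-split Richman bidding.*

The matrices in part 1 are exactly the payment matrices that are winner-linear in the sense of [9]. For equal-split taxman bidding with ratios $r_i=B_i/|B|$, part 1 gives
$$F_{\{i\}}=\frac{(n-1)(1-\tau)r_i+\tau}{n-1+\tau}.$$

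### 4.5 All-pay bidding

Under *all-pay* bidding, every player pays his bid $b_k$, and the new budget vector is $B+\sum_kb_k\Delta_k$. Strategies may now be mixed, and guarantees are required to hold with probability $1$. Put
$$\Lambda(p)=\frac{p}{2(1-p)}\quad\text{for }p\le\tfrac12,\qquad\Lambda(p)=1-\frac{1-p}{2p}\quad\text{for }p\ge\tfrac12.$$

**Theorem 8.** *Under the assumptions of Theorem 5, the all-pay value of $S$ exists and equals $\mathrm{MP}(\mathrm{RTB}^{\Lambda(F_S)}(\mathcal G))$.*

The two-player Richman, poorman and taxman cases are due to [5]. As there, the random bids are those of General Lotto games [11].

*Proof.* Since $\Lambda(1-p)=1-\Lambda(p)$, it suffices to treat $S$. Use potentials for $q=\Lambda(F_S)$. For $p<F_S$, choose $y$, $\eta$, the bidder $i$ and the amount $b_t$ as in Section 4.2. Put $h=\max\{p,1-p\}$ and $\alpha=p/h$.

Player $i$ bids $\xi_tb_t$, where $\xi_t$ is uniform on $[0,1]$ with probability $\alpha$, and is $0$ otherwise. Let $\zeta_tb_t$, with $\zeta_t\in[0,1]$, be the minimum of $b_t$ and the highest bid of $T$. Then (3), and hence (4), hold surely with
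$$z_t=\mathrm{St}(v_t)\big((1-p)\xi_t-p\zeta_t\big).$$

Condition on the history and on the current actions of $T$, and assume $\mathrm{St}(v_t)>0$. Coalition $S$ wins with probability at least $\alpha(1-\zeta_t)$. The definition of $\Lambda$ gives $p-h\Lambda(p)=(1-p)\alpha/2$. Therefore
$$\mathbb E\big[h(\omega_t-\Lambda(p))\big]\ge p(1-\zeta_t)-h\Lambda(p)=\mathbb E\big[(1-p)\xi_t-p\zeta_t\big].$$
So the bounded variables $h\,\mathrm{St}(v_t)(\omega_t-\Lambda(p))-z_t$ have nonnegative conditional expectations. By the strong law for bounded martingale differences, the $\liminf$ of their averages is almost surely nonnegative.

Together with (4), (5) and $h\ge\frac12$, this gives a payoff of at least $g-2\eta s^2-(q-\Lambda(p))s$ almost surely. Since $\Lambda$ is continuous, the theorem follows. ∎

### 4.6 General games

We return to the setting in which only the winner pays.

**Theorem 9.** *For every payment matrix and every mean-payoff game, all coalitions have a value for almost every $B>0$.*

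*Proof.* Discard the threshold surfaces of the objectives "the payoff is at least $c$", over all rational $c$, coalitions and vertices. By Theorem 2, their union is null. For any remaining $B$, the value is the supremum of the $c$ for which $S$ wins. ∎

Section 6 approximates these surfaces.

## 5 Equilibria

Now each Player $i$ has his own payoff function. A strategy profile is an *$\epsilon$-equilibrium* if no player gains more than $\epsilon$ by deviating alone. The results of this section hold for every tie-breaking rule.

For mean-payoff games $\mathcal G_1,\dots,\mathcal G_n$ on a common strongly-connected graph, put $\mathrm{val}_i=\mathrm{MP}(\mathrm{RTB}^{F_{\{i\}}}(\mathcal G_i))$.

**Theorem 10.** *Let $P$ be regular, $G$ strongly connected, and $B>0$. A path from the initial vertex is generated by an $\epsilon$-equilibrium for every $\epsilon>0$ if and only if it gives each Player $i$ at least $\mathrm{val}_i$. Such a path exists.*

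*Proof.* Necessity follows from Theorem 5.

For sufficiency, all players bid $0$ and choose the next vertex of the path. A deviation by Player $i$ leads to budgets $B'\le_{\{i\}}B$. By Theorem 5 and Observation 1, the others can then hold him to $\mathrm{val}_i+\epsilon$.

For existence, let the $n$ individual $\epsilon$-optimal strategies play against each other. A limit point of the edge frequencies is a circulation of total mass $1$ that gives each Player $i$ an average of at least $\mathrm{val}_i-\epsilon$. By compactness, some such circulation gives every player at least $\mathrm{val}_i$. In a strongly-connected graph, it is the limit frequency vector of a path: decompose it into cycles and repeat them in proportion, in slowly growing blocks. ∎

On general graphs, zero bids no longer suffice, because a single auction may decide the game. Equilibria still exist.

**Theorem 11.** *Fix any graph, any payment matrix, and bounded Borel payoff functions on paths. For almost every $B>0$, there is a pure $\epsilon$-equilibrium for every $\epsilon>0$. If the payoff functions take finitely many values, there is an exact pure Nash equilibrium for almost every $B>0$.*

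The proof is in Appendix B.

## 6 Computational Complexity

All numbers in the input are rational and written in binary, and $n$ is part of the input.

**Theorem 12.**

1. *For regular $P$, the bias $F_S(B)$ is computable in polynomial time. Deciding whether the value of a coalition in a strongly-connected mean-payoff game is at least $c$ is in $\mathrm{NP}\cap\mathrm{coNP}$.*
2. *Let $P$ be leaking and let $\mathcal G$ be any mean-payoff game. Given $S$, $v$, $B$, $c$ and $0<\epsilon\le\min_kB_k$, one can find in exponential time a true statement among the following two:*
   - *from $(v,B+\epsilon\chi_S)$, coalition $S$ guarantees a payoff of at least $c-\epsilon'$, for every $\epsilon'>0$;*
   - *from $(v,B-\epsilon\chi_S)$, coalition $T$ guarantees a payoff below $c$.*

*Proof of part 1.* For rational $p$, Step 1 in Section 4.3 solves (6) with at most $n+1$ linear programs. By Step 2, the sign of $B\cdot y$ certifies $F_S\ge p$ or $F_S\le p$.

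The bias is one of the shares, so by Cramer's rule it has polynomial bit length. Binary search followed by continued-fraction rounding finds it exactly. It remains to solve a turn-based stochastic mean-payoff game. This problem is in $\mathrm{NP}\cap\mathrm{coNP}$, since both players have optimal positional strategies [13] and the resulting one-player games are solved by linear programming. ∎

Part 2 is proved in Appendix C. It also covers reachability: make the target absorbing, give it weight $1$, give all other vertices weight $0$, and take $c=\frac12$.

## 7 Discussion

The connection between bidding and random turns survives the passage to many players, and the value is computed in three independent stages. The payment matrix and the budgets determine $F_S$. The auction format turns it into a coin, with bias $F_S$ or $\Lambda(F_S)$. The graph enters only through the random-turn game.

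Three cases remain open. Theorem 5 does not cover mechanisms with a closed proper subset. Payment matrices do not describe mechanisms in which the recipients depend on the losing bids, such as Richman-proportional bidding [9]. Finally, our approximation on general graphs uses a bound on total spending, which conserving mechanisms lack.

## Appendix A: Proof of Theorem 7

**Part 1, sufficiency.** Suppose $P_{jk}=\theta_k$ for $j\ne k$. Define
$$y_i=\frac{1-a}{1+\theta_i}\quad(i\in S),\qquad y_j=\frac{-a}{1+\theta_j}\quad(j\in T),$$
where $a\in(0,1)$ is chosen so that $B\cdot y=0$. Put $p=a+\sum_k\theta_ky_k$, and define $\gamma$ from $p$ as in Section 4.3. Then $y=\gamma+Py$.

Multiplying by $x^{[n]}$ gives $x^{[n]}\cdot\gamma=0$, so $p=\mathrm{sh}_S([n])\in(0,1)$. The signs of $y$ show that it solves (6). Both halves of Step 2 apply, and so $F_S=p$.

**Part 1, necessity.** The condition is vacuous for $n=2$, so let $n\ge3$. Additivity and Lemma 6 give $\sum_iF_{\{i\}}=1$. Since $F_{\{i\}}\le\mathrm{sh}_{\{i\}}([n])$ for each $i$, equality holds for each $i$.

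Fix $S=\{i\}$. For $B\ge0$ with $B\ne0$, put $p=\mathrm{sh}_{\{i\}}([n])$. There is a unique $y$ with $y=\gamma+Py$ and $B\cdot y=0$. In the leaking case it is $(I-P)^{-1}\gamma$. In the conserving case, the first equation is solvable because $x^{[n]}\cdot\gamma=0$, and the second fixes the additive constant. In both cases, $y$ is continuous in $B$.

Suppose that $B>0$ and $y_j>0$ for some $j\ne i$. For $U=[n]\setminus\{j\}$, the identity in Step 2 gives $x^U\cdot\gamma=-C_jy_j<0$. Then $F_{\{i\}}<p$, a contradiction. So $y_j\le0$ for all $j\ne i$, and by continuity this also holds when $B=\mathbf e_l$.

For $l\ne i$, let $y^l$ be the vector for $B=\mathbf e_l$, so that $y^l_l=0$. The difference $y^l-y^{l'}$ is a multiple of a strictly positive vector: $(I-P)^{-1}\mathbf 1$ in the leaking case, and $\mathbf 1$ in the conserving case. Its $l$-th coordinate is nonnegative and its $l'$-th coordinate is nonpositive. Hence it is zero.

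We obtain a solution with $y_j=0$ for all $j\ne i$. Its equations read $y_i=1-p$ and $P_{ji}y_i=p$ for $j\ne i$. They force $y_i\ne0$, so $P_{ji}$ does not depend on $j$.

**Part 2.** Under equal-split Richman bidding, part 1 gives $F_S=|S|/n$.

Conversely, fix $i$ and put $\theta=\min_{j\ne i}P_{ji}$. For $U=\{i\}\cup D$ outside the exceptional case,
$$x^U_i\ge B_i+\theta\,x^U(D)>\theta\,x^U(D).$$
In the exceptional case, $x^U_i\ge\theta\,x^U(D)$, with equality only if column $i$ is constant off the diagonal.

Thus, unless $P$ is conserving and column $i$ is constant off the diagonal, $F_{\{i\}}>\theta/(1+\theta)$ for all $B>0$. In that situation, take $D=\{j\}$ with $P_{ji}=\theta$ and let $B_i\to0$. The share of $i$ tends to $\theta/(1+\theta)$, so $F_{\{i\}}$ is not constant.

Independence of the budgets therefore forces a conserving matrix with $P_{jk}=\theta_k$ for $j\neq k$. Its row sums force $\theta_k=1/(n-1)$ for all $k$. ∎

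## Appendix B: Proof of Theorem 11

We combine two known ideas: the restart-and-punish construction of Mertens and Neyman [15], and pure equilibria of first-price auctions with externalities [16], which [9] also establishes for bounded-horizon games. The work is to avoid ties and to make the equilibria of infinitely many rounds deliver what they promise.

Rounding payoffs down to multiples of $1/m$, for $m=1,2,\dots$, reduces the theorem to payoff functions $f_i$ with finitely many values. Unfold the graph, so that a vertex determines the path leading to it. There are then countably many vertices, and Section 3 applies unchanged.

**Levels and limits.** For $B>0$, the *level* $\ell_i(v,B)$ is the largest value $c$ of $f_i$ such that Player $i$ guarantees $f_i\ge c$ from $(v,B)$. It is monotone in $\ge_{\{i\}}$ and invariant under scaling $B$.

At $(v,B)$, for $0<b<B_i$, put
$$W_i(b)=\max_{u\in N(v)}\ell_i(u,B+b\Delta_i).$$
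This function is nonincreasing. For each value $c$ of $f_i$, let $\beta_{i,c}=\sup\{b:W_i(b)\ge c\}$, with $\sup\emptyset=0$. The finitely many positive numbers $\beta_{i,c}$ are the *limits* of Player $i$. They include $B_i$, and $W_i$ is constant on every subinterval of $(0,B_i)$ that contains none of them.

For almost every $B$, no two players share a limit. To see this, multiply $B_i$ by $\lambda>1$ and leave the other budgets unchanged. By monotonicity, no $\beta_{k,c'}$ with $k\ne i$ increases. The new vector is $\ge_{\{i\}}\lambda B$, so by scaling, $\beta_{i,c}$ grows by a factor of at least $\lambda$. Hence $\beta_{i,c}=\beta_{k,c'}>0$ holds at most once on each line parallel to $\mathbf e_i$. These functions are monotone in each coordinate and thus Lebesgue measurable, so Fubini's theorem applies.

Call $B>0$ *good* if its coordinates are irrational and, at every vertex, it lies on no threshold surface of an objective $f_i\ge c$ for the coalition $\{i\}$, and no two players share a limit. Call $B>0$ *generic* if all positive vectors in $B+\sum_k\mathbb Q\Delta_k$ are good. Almost every $B$ is generic.

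From now on, an *outcome* $o=(j,b,u)$ has a rational price $0<b<B_j$. Such outcomes preserve genericity. Write $\ell_i(o)=\ell_i(u,B+b\Delta_j)$.

By Section 3, the following hold at a good $B$. Each level is locally constant in the budgets. Player $i$ has a tame strategy that guarantees his level. The others can hold him to his level, from $B$ and from every $B'\le_{\{i\}}B$.

**Stable outcomes.** An outcome $o=(j,b,u)$ is *stable* if:

- **(S1)** $W_i(b)\le\ell_i(o)$ for every $i\ne j$ with $B_i>b$;
- **(S2)** some outcome $o'=(k,b',u')$ with $k\ne j$ and $b'<b$ satisfies $\ell_j(o')\le\ell_j(o)$ and $W_j(b')\le\ell_j(o)$.

To implement it, Player $j$ bids $b$ for $u$, Player $k$ bids $b'$ for $u'$, and everyone else bids $0$. If Player $i\ne j$ deviates, then either $o$ still occurs or he wins at a price of at least $b$. If Player $j$ deviates, then either $o'$ occurs or he wins at a price of at least $b'$. In every case, the others can then hold the deviator $i$ to $\ell_i(o)$.

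Fix a generic configuration with level vector $c$, and tame strategies $\sigma_i$ that guarantee $c_i$. Let $a_i$ be their current bids. An outcome is *consistent* with $\sigma_i$ if Player $i$ wins with the action of $\sigma_i$, or another player wins at a price of at least $a_i$. A consistent outcome gives Player $i$ a level of at least $c_i$. In particular, $W_i(a_i)\ge c_i$.

Let $a=\max_ia_i$, and let $\hat o$ be the outcome in which a player $\hat\jmath$ with $a_{\hat\jmath}=a$ wins with his prescribed action. It is consistent with all the $\sigma_i$.

**Claim.** *Every stable outcome $o$ has $\ell(o)\ge c$. Moreover, either some stable outcome has $\ell(o)\ne c$, or $\hat o$ is stable.*

*Proof.* Let $o=(j,b,u)$ be stable. For $i\ne j$, either $a_i\le b$ and $o$ is consistent with $\sigma_i$, or $c_i\le W_i(a_i)\le W_i(b)\le\ell_i(o)$. For $j$, the same argument applies with $o'$ and $b'$. This proves the first assertion.

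We next construct a stable $o=(j,b,u)$ such that
$$b\le a\quad\text{or}\quad\ell_j(o)>c_j.\tag{7}$$
Say that Player $i$ *contests* a rational price $b<B_i$ if $W_i(b)>\ell_i(\tilde o)$ for some outcome $\tilde o$ of price $b$ won by another player. By local constancy, the contested prices form an open subset of the positive rationals.

If no price is contested, then considering small prices shows that each $\ell_i(u,B)$ is independent of $u\in N(v)$. Every outcome of sufficiently small price is then stable, and (7) holds.

Otherwise, let $b^*$ be the supremum of the contested prices. It is not itself contested. Choose an open interval $J\ni b^*$ that contains neither $a$ nor any limit, except possibly at $b^*$. There are two cases.

- Some player $j$, for whom $b^*$ is not a limit, contests a price $b'\in J$. Choose a rational $b\in J$ with $b\ge b^*$, taking $b=a$ if $a=b^*$.
- Otherwise, all contests in $J$ are by the unique player $j$ whose limit is $b^*$. Take a contested $b'\in J$ and a rational $b\in(b',b^*)$.

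In both cases $b'<b$, and $[b',b]$ contains no limit of $j$. Hence $b<B_j$ and $W_j(b)=W_j(b')$. Also, no player other than $j$ contests $b$.

Let $u$ attain $W_j(b)$, and put $o=(j,b,u)$. Condition (S1) holds because the others do not contest $b$. Condition (S2) holds for the outcome $o'$ that witnesses the contest at $b'$, and in fact $\ell_j(o')<\ell_j(o)$.

If $b^*\le a$, then $b\le a$. If $b^*>a$, then $b'>a$, so $o'$ is consistent with $\sigma_j$ and $\ell_j(o)>\ell_j(o')\ge c_j$. This proves (7).

Finally, suppose $\ell(o)=c$. Then $b\le a$, and we check that $\hat o$ is stable. For every $i$ with $B_i>a$, stability of $o$ gives
$$W_i(a)\le W_i(b)\le c_i\le\ell_i(\hat o),$$
which is (S1). For (S2), use $o'$ if $\hat\jmath=j$. If $\hat\jmath\ne j$, use $o$ with its price slightly lowered, which works by local constancy. ∎

**The equilibrium.** In each round, implement a stable outcome that raises the level vector if there is one, and otherwise implement $\hat o$. Whenever the level vector rises, replace all the $\sigma_i$ by tame strategies that guarantee the new levels.

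Levels never decrease and take finitely many values, so there is a last replacement. After it, every outcome is consistent with every $\sigma_i$. Since tame strategies depend only on outcomes, Player $i$ receives at least his final level.

The first player to deviate, say in a round with planned outcome $o$, is held by the others to $\ell_i(o)$. This is at most his final level, so no deviation is profitable. ∎

## Appendix C: Proof of Theorem 12, part 2

Let $X=|B(I-P)^{-1}|$. In any play from $B$, the vector $x$ of amounts paid satisfies $x(I-P)\le B$. Since $(I-P)^{-1}\ge0$, it follows that $|x|\le X$.

Put $m=|V|$. Take the least integer $q\ge2$ with $q>4(X+1)/\epsilon$, and put $\kappa=2(X+1)/q<\epsilon/2$. Define an auxiliary game $\Gamma$ from $(v,B)$ as follows.

- The unit is $\delta=q^{-(m+1)}$.
- After exactly $k$ consecutive default moves, the reserve price is $\rho_k=\delta q^{k+1}$.
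- The default neighbor is the next vertex on a shortest path to a bottom strongly-connected component.
- The game ends on entering such a component $\mathcal H$. If the budgets are then $M$, coalition $S$ wins exactly when $\mathrm{MP}(\mathrm{RTB}^{F_S(M+\kappa\mathbf 1)}(\mathcal H))\ge c$.

There are fewer than $m$ consecutive default moves, and at most $X/\rho_0$ executed offers. So $\Gamma$ is finite. A position at the start of a round is described by a vertex, the counter $k$, and the amounts paid. There are at most $m^2(1+X/\delta)^n$ such positions. By part 1, backward induction solves $\Gamma$ in exponential time.

We bound the errors. A run of $k$ default moves followed by an offer of price $b\ge\rho_k$ has total error
$$\delta(1+q+\dots+q^k)\le\frac{2\rho_k}q\le\frac{2b}q.$$
A final run of default moves has error at most $2/q$. So the errors sum to at most $\kappa$, and Lemma 3 applies.

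Suppose that $S$ wins $\Gamma$. From $(v,B+\epsilon\chi_S)$, it forces the token into a component $\mathcal H$ with simulated budgets $M$ for which it wins. The real budgets $B'$ then satisfy
$$B'\ge_SM+(\epsilon-\kappa)\chi_S\ge_SM+\kappa\mathbf 1.$$
The vector $M+\kappa\mathbf 1$ is positive. Theorem 5 and Observation 1 therefore give the first statement.

If $T$ wins $\Gamma$, the symmetric argument from $(v,B-\epsilon\chi_S)$ reaches budgets $B'\le_SM+\kappa\mathbf 1$ in a component whose value at $M+\kappa\mathbf 1$ is below $c$. This gives the second statement. ∎
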